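# The Local Petrovskii Criterion for Hyperbolic PDE's with Smooth Variable Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the local Petrovskii condition is necessary and sufficient for sharpness of the fundamental solution of a strictly hyperbolic operator with arbitrary $C^\infty$ coefficients, at every point of finite multiplicity of its wavefront. Where this topological condition holds, the fundamental solution extends smoothly across the wavefront. Where it fails, the derivatives of an explicit order tend to infinity along every sequence approaching the point. In particular, sharpness does not depend on the lower-order terms of the operator. At points of infinite multiplicity it can depend on them.

## 1. Introduction

The theory of lacunas, founded by Petrovskii [Pet] and developed by Leray [Ler] and by Atiyah, Bott and Gårding [ABG], asks from which sides of its front an elementary wave is regular. For strictly hyperbolic operators with constant coefficients the local answer is topological: a certain homology class of a Milnor fiber must vanish. The known classifications of local lacunas rest on this criterion. So do Vassiliev's examples [V20] of diffusion that cannot be seen at simple singular points.

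Necessity of the criterion is proved by continuing the wave into the complex domain and studying its ramification. For $C^\infty$ coefficients there is no such continuation. Moreover, a component of the complement of the wavefront can be infinitely thin, and the wave is an infinite series whose terms could conceivably cancel on it.

We show that the criterion nevertheless holds, in a quantitative form and at any distance from the source. The main tools are a theorem of Schnell on Néron models of intermediate Jacobians and curve selection in an o-minimal structure.

### 1.1. Hyperbolic operators and their wavefronts

Let $X=\mathbb R\times Y$ be a space-time of dimension $N\ge3$ with time coordinate $t$, where $Y$ is a closed manifold or $\mathbb R^{N-1}$. Let $P$ be a scalar differential operator of order $d$ on $X$ with $C^\infty$ coefficients and real principal symbol $p$. We assume that $P$ is *strictly hyperbolic*: $p(x,dt)\neq0$, and $p(x,\xi+\sigma\,dt)$ has $d$ distinct real roots $\sigma$ whenever $\xi$ is not proportional to $dt$. If $Y=\mathbb R^{N-1}$, we assume that the propagation speeds are bounded. The lower-order terms are arbitrary.

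Fix a source $y\in X$, and let $E$ be the solution of $PE=\delta_y$ vanishing for $t<t(y)$. The null bicharacteristics issuing from $T_y^*X\setminus0$ sweep out a conic Lagrangian manifold over $\{t>t(y)\}$, symmetric under $\xi\mapsto-\xi$. Its projectivization $\mathcal L\subset PT^*X$ is an embedded Legendrian manifold, proper over $\{t>t(y)\}$. The projection $W$ of $\mathcal L$ is the *wavefront*. For $t>t(y)$ the distribution $E$ is smooth outside $W$.

**Definition 1.1.** Let $U$ be a small neighbourhood of $x_0\in W$, and $C$ a component of $U\setminus W$ adjacent to $x_0$. We call $E$ *sharp* at $x_0$ in $C$ if, close to $x_0$, it coincides on $C$ with a $C^\infty$ function defined in a full neighbourhood of $x_0$. Otherwise $E$ has *diffusion* there.

### 1.2. Generating families and the local Petrovskii condition

A *generating family* at a point $\ell\in\mathcal L$ over $x_0$ is a smooth real germ $\Phi(x,\theta)$ at $(x_0,0)\in X\times\mathbb R^n$ with two properties. The functions $\Phi,\Phi_{\theta_1},\dots,\Phi_{\theta_n}$ vanish at this point and have independent differentials. The map $(x,\theta)\mapsto(x,[d_x\Phi])$ identifies their common zero set with the germ of $\mathcal L$ at $\ell$.

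The function $f=\Phi(x_0,\cdot)$ is the *generating function*. The point $x_0$ has *finite multiplicity* if the generating functions at all points of $\mathcal L$ over $x_0$ have finite Milnor numbers. There are then finitely many such points $\ell_1,\dots,\ell_h$.

This is a mild restriction, since germs with infinite Milnor number form a set of infinite codimension. We do not assume that the generating families are versal, or that the branches of $W$ meet transversally.

We shall use *adapted* generating families, defined in Section 2.1. If $n\ge2$ and $n\equiv N \pmod 2$, then exactly one of the families $\Phi$ and $\Phi+w_1^2-w_2^2$ is adapted. The choice between them is a sign of Maslov type, independent of the lower-order terms of $P$.

By the finite determinacy and versality theorems [AGV], a change of $\theta$ depending smoothly on $x$ gives
$$\Phi(x,\theta)=F(\theta,\lambda(x)),\qquad \lambda(x_0)=0, \tag{1.1}$$
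where $F$ is a real polynomial versal deformation and $\lambda$ is a smooth map. Let $B\subset\mathbb C^n$ be a closed Milnor ball, and $T$ a sufficiently small ball of real parameters. Put
$$V_\lambda=\{\theta\in B: F(\theta,\lambda)=0\}.$$
Let $\Sigma\subset T$ be the set of $\lambda$ for which $V_\lambda$ has a real singular point.

If $V_\lambda$ is non-singular, its real part, oriented by the form $d\theta/dF$, defines the *Petrovskii class*
$$\Pi(\lambda)=[V_\lambda\cap\mathbb R^n]\in H_{n-1}(V_\lambda,\partial V_\lambda).$$
Non-real singular points of $V_\lambda$ occur only in codimension at least two in $T$. Hence vanishing of $\Pi$ is a property of a whole component of $T\setminus\Sigma$. Let $T_0$ be the union of the components where $\Pi=0$, and $T_1$ the union of the others.

**Definition 1.2.** Take adapted families $\Phi_r=F_r(\theta,\lambda_r(x))$ at all points $\ell_r$ over $x_0$. A point $x\in U\setminus W$ satisfies the *local Petrovskii condition* if, for every $r$, the point $\lambda_r(x)$ lies in the corresponding set $T_0$. We denote the set of such points by $U_0$, and the rest of $U\setminus W$ by $U_1$.

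Both sets are unions of components of $U\setminus W$.

For constant coefficients and even $N$, the usual generating family with $n=N-2$ is adapted. For odd $N$, its sum with $w_1^2-w_2^2$ is adapted. Thus Definition 1.2 gives the classical condition on the even or the odd Petrovskii class, respectively; see [V20, Section 2.1].

### 1.3. Earlier results

**Theorem 1.3** (see [ABG], [V86]). *Suppose that $P$ has constant coefficients and $x_0$ has finite multiplicity. Then $E$ extends from a local component of the complement of $W$ to an analytic function near $x_0$ if and only if the local Petrovskii condition holds in this component.*

For simple singularities with versal generating families, analytic extension can be replaced here by $C^\infty$ extension; see [V92] and [V16, Section 1.1].

The study of sharp fronts for variable coefficients is due to Gårding [Går]. He expressed $E$ by *paired* oscillatory integrals and analysed non-singular points, cuspidal edges and swallowtails. Hirschowitz and Piriou [HP] developed the corresponding transmission property, and Yamada [Yam] studied the model integrals of type $A_k$. Varchenko [Var] described the singularity of the fundamental solution at points of finite multiplicity by integrals over relative cycles.

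The sufficiency part of our theorem follows the line of these works. The main new part is the converse, for which we know no earlier general result with variable coefficients.

### 1.4. Main result

Let $Q_r$ be the quotient of the algebra of smooth germs in $\theta$ by the ideal $(f_r,\partial f_r/\partial\theta)$, and put $Q=\bigoplus_r Q_r$. A multi-index $\gamma\in\mathbb Z_+^N$ defines an element of $Q$ with components $(\partial_x\Phi_r(x_0,\theta))^\gamma$. Let $\nu$ be the least $k\ge0$ such that the elements with $|\gamma|=k$ span $Q$.

Since $\mathcal L$ is embedded in $PT^*X$, the algebra $Q$ is generated by the coordinates of an affine chart of $PT^*_{x_0}X$ containing all $\ell_r$. Therefore $\nu\le\dim Q-1$, and all $k\ge\nu$ have the same spanning property. If $h=1$ and the generating family is versal, then $\nu\le1$.

Put
$$k_0=\lceil d-N/2-1\rceil,\qquad |\nabla^kE|=\sum_{|\gamma|=k}|\partial^\gamma E|.$$

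**Theorem 1.4.** *Let $P$ be a strictly hyperbolic operator with $C^\infty$ coefficients, $x_0\in W$ a point of finite multiplicity, and $U$ a sufficiently small neighbourhood of $x_0$. Let $k\ge\max(\nu,k_0)$. Then:*

1. *The set $U_0$ splits into finitely many disjoint open sets, on each of which $E$ coincides with a function from $C^\infty(U)$.*

2. *We have $|\nabla^kE(x)|\to\infty$ as $x\to x_0$ in $U_1$. If $k>k_0$, then for every $\varepsilon>0$*
$$|\nabla^kE(x)|\ge|x-x_0|^{\,k_0-k+\varepsilon}$$
*for all $x\in U_1$ sufficiently close to $x_0$.*

3. *If $E'$ corresponds to another operator with the same principal symbol and source, then $|\nabla^kE'|/|\nabla^kE|$ lies between two positive constants on $U_1$ close to $x_0$.*

In particular, the germs of $U_0$ and $U_1$ at $x_0$ do not depend on the choices in Definition 1.2.

**Corollary 1.5.** *For a component $C$ of $U\setminus W$ adjacent to $x_0$ the following are equivalent:*

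* *$E$ is sharp at $x_0$ in $C$;*
* *the local Petrovskii condition holds in $C$;*
* *the derivatives of $E$ of order $\max(\nu,k_0)$ are bounded along at least one sequence in $C$ tending to $x_0$.*

*These properties do not depend on the lower-order terms of $P$.*

**Remark 1.6.** At a non-singular point of $W$ with diffusion, the leading singular term of $E$ is $\rho^{\,d-N/2-1}$, where $\rho$ is the distance to $W$. It is multiplied by $\log\rho$ if the exponent is a non-negative integer. So $k_0$ cannot be lowered, and for even $N$ the exponent in Statement 2 is optimal up to $\varepsilon$.

For $d>N/2+1$, the first derivative that detects diffusion at non-singular points therefore detects it at every versal singular point, however complicated. This includes the irreducible diffusion of [V20].

**Example 1.7.** The enumerations of local lacunas in [V86, V16, V25] are calculations of Petrovskii classes. Hence they now apply to variable coefficients, with inertia indices taken from adapted families.

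For instance, for even $N$ these classes never vanish at singularities $A_2$, $A_4$ and $D_4^+$ [V16, Table 1]. So the retarded Green function of a wave operator on a curved four-dimensional space-time is sharp from no side at such a point. If the point is versal, the gradient grows at least as $|x-x_0|^{-2+\varepsilon}$ along every approach outside $W$.

Section 2 reduces $E$ to model integrals. Statement 1 is proved in Section 3, and Statements 2 and 3 in Section 4. Section 5 shows that the assumption of finite multiplicity cannot be dropped.

## 2. Reduction to integrals over real Milnor fibers

### 2.1. Adapted generating families

For $t>t(y)$, the distribution $E$ is a classical Lagrangian distribution of order $N/4+1/2-d$ with nowhere vanishing principal symbol [Lax, DH]. Thus, for any generating family $\Phi$ at $\ell$, it is microlocally equal near the covectors $\pm d_x\Phi$ to
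$$u^\pm=\int\!\!\int_0^\infty e^{\pm i\tau\Phi}a^\pm\,d\tau\,d\theta,\qquad a^\pm\sim\sum_{j\ge0}a_j^\pm(x,\theta)\tau^{q-j},\qquad q=\frac{N+n}2-d, \tag{2.1}$$
where $a_0^\pm(x_0,0)\ne0$.

Define the *reflection* $\check u^+$ of $u^+$ as the integral with phase $-\tau\Phi$ and amplitude $\sum(-1)^ja_j^+\tau^{q-j}$. The next lemma is Gårding's pairing property [Går, HP]. We include a proof in the form that we need.

**Lemma 2.1.** *Microlocally near $\ell$ we have $u^-=\kappa\check u^+$. Here $\kappa$ is a constant with $\kappa^2=(-1)^{N-n}$, independent of the lower-order terms of $P$.*

*Proof.* Suppose that $a=b\Phi+\sum_j b_j\Phi_{\theta_j}$. In an integral with phase $\pm\tau\Phi$, integration by parts replaces the amplitude $a\tau^q$ by
$$\pm i\Big(qb+\sum_j\partial b_j/\partial\theta_j\Big)\tau^{q-1}.$$
This rule is compatible with reflection. If an integral of the form $u^+$ is microlocally smooth on an open part of $\mathcal L$, then repeated use of the rule lowers its order there indefinitely. So its reflection is microlocally smooth there too.

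Differentiation under the integral sign shows that reflection commutes with $P$ up to sign. Hence $u^--\kappa\check u^+$ is a microlocal solution of $Pv=0$ for every constant $\kappa$. By propagation of singularities, the relation $u^-=\kappa\check u^+$ spreads along bicharacteristics within the domain of $\Phi$.

Any two generating families at one point are connected by the following operations and their inverses [AGV]:

* an $x$-dependent change of $\theta$, or multiplication of $\Phi$ by a positive function;
* multiplication of $\Phi$ by $-1$;
* addition of $\pm w^2$, where $w$ is a new variable.

Each operation preserves the existence of our relation. The first keeps $\kappa$, the second inverts it, and the third multiplies it by $\pm i$, by the Fresnel integral. These rules also preserve the equality $\kappa^2=(-1)^{N-n}$ and do not involve the lower-order terms.

It remains to check the lemma close to the source. Denote spatial coordinates by $x'$. In Lax's construction [Lax], $E$ is the integral over $\eta\in\mathbb R^{N-1}$ of asymptotic solutions with Cauchy data $(0,\dots,0,c\,e^{i\langle x'-y',\eta\rangle})$. For $\eta=\tau(1,\theta)$, $\theta\in\mathbb R^{N-2}$, such a solution is a sum of $d$ series
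$$e^{i\tau\Phi(x,\theta)}\sum_{j\ge0}b_j(x,\theta)\tau^{1-d-j}.$$
The functions $\Phi$ and $b_j$ are found by equating powers of $\tau$, so they are the same for both signs of $\tau$. Since $d\eta=|\tau|^{N-2}d\tau\,d\theta$, the lemma holds with $n=N-2$ and $\kappa=(-1)^{d-1}$. ∎

**Definition 2.2.** A generating family is *adapted* if $n\ge2$, $n\equiv N\pmod2$, and $\kappa=(-1)^q$.

Adding $w_1^2-w_2^2$ keeps $\kappa$ and increases $q$ by one. This proves the assertions on adapted families made in Section 1.2.

For $j\ge0$ put $\delta^{(-j-1)}(s)=s_+^j/j!$. For every integer $k$, the distribution $\delta^{(k)}$ has Fourier transform $(i\tau)^k$ away from $\tau=0$. Write
$$J_k(a)(x)=\int a(x,\theta)\,\delta^{(k)}(\Phi(x,\theta))\,d\theta .$$

For an adapted family, $u^++u^-$ is a single integral over $\tau\in\mathbb R$ whose amplitude has the same expansion $\sum a_j^+\tau^{q-j}$ at both ends. Therefore, close to a point $x_0$ of finite multiplicity,
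$$E=\sum_{r=1}^hE_r,\qquad E_r\sim\sum_{j\ge0}J^r_{q_r-j}(a_{rj}),\qquad a_{r0}(x_0,0)\ne0. \tag{2.2}$$
The superscript $r$ refers to the family $\Phi_r$. The sign $\sim$ means that subtracting sufficiently many terms leaves a function of any prescribed finite smoothness on $U$. By shrinking $U$ we can make the supports of the amplitudes in $\theta$ as small as we wish.

### 2.2. A polynomial model

Fix an adapted family and let $\mu$ be the Milnor number of its generating function. Choose a large integer $D\equiv n+1\pmod2$. Add to the $(\mu+1)$-jet of the generating function a generic real combination of monomials of degrees $\mu+2,\dots,D$.

We obtain an equivalent germ, which we again call $f$. By Bertini's theorem, the origin is the only singular point of the closure of $\{f=0\}$ in $\mathbb CP^n$. We take
$$F(\theta,\lambda)=f(\theta)+\sum_{|\alpha|\le D}\lambda_\alpha\theta^\alpha .$$
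Any other choice of $F$ in (1.1) is induced from such a deformation by a real analytic change of variables, which preserves the Petrovskii condition. So it suffices to consider this one.

Let $e_1,\dots,e_\mu$ be a monomial basis of the Milnor algebra of $f$. Let $\overline V_\lambda\subset\mathbb CP^n$ be the projective hypersurface defined by $F(\cdot,\lambda)$. Choose a small ball $B$, and then $T$ so small that for all $\lambda\in T$:

* $\overline V_\lambda$ is transversal to $\partial B$ and non-singular outside $\frac14B$;
* the critical points of $F(\cdot,\lambda)$ in $B$ lie in $\frac14B$, and the $e_i$ span the direct sum of their Milnor algebras.

Finally take $U$ with $\lambda(U)\subset T$. Write $B_{\mathbb R}=B\cap\mathbb R^n$.

For a polynomial $g$ and $k\in\mathbb Z$ define the *model integral*
$$I_k^g(\lambda)=\int_{B_{\mathbb R}}g(\theta)\,\delta^{(k)}(F(\theta,\lambda))\,d\theta,\qquad\lambda\in T\setminus\Sigma .$$
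These functions are smooth on $T\setminus\Sigma$ and satisfy
$$\partial I_k^g/\partial\lambda_\alpha=I_{k+1}^{\theta^\alpha g}. \tag{2.3}$$
In particular, $I_0^g$ is the integral of $g\,d\theta/dF$ over the real part of $V_\lambda$. Put
$$M_k(\lambda)=1+\sum_{j=0}^k\sum_{i=1}^\mu\big|I_j^{e_i}(\lambda)\big|,$$
so that $M_k=1$ for $k<0$.

Fix a smooth function $\psi(\theta)$ supported in $\frac34B_{\mathbb R}$ and equal to $1$ on $\frac12B_{\mathbb R}$. By the choice of $T$, the difference $J_k(\psi g)-I_k^g\circ\lambda$ extends smoothly to $U$.

### 2.3. Expansion in model integrals

Let $\mathcal I^q$ be the space of distributions $u\sim\sum_{j\ge0}J_{q-j}(a_j)$ on $U$ with amplitudes supported in $U\times\frac34B_{\mathbb R}$. It contains $C^\infty(U)$. Elements of $\mathcal I^{-1}$ are locally bounded, and $\mathcal I^{-K-2}\subset C^K(U)$. The operator $\partial/\partial x_j$ maps $\mathcal I^q$ to $\mathcal I^{q+1}$ and multiplies the leading amplitude by $\Phi_{x_j}$.

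Let $Z\subset U\times B_{\mathbb R}$ be the manifold $\{\Phi=0,\ \Phi_\theta=0\}$. If $a|_Z=0$, then $a=b\Phi+\sum b_j\Phi_{\theta_j}$ with $b,b_j$ supported in $U\times\frac34B_{\mathbb R}$. The identity $s\,\delta^{(q)}(s)=-q\,\delta^{(q-1)}(s)$ and integration by parts then give
$$a|_Z=0\quad\Longrightarrow\quad J_q(a)\in\mathcal I^{q-1}. \tag{2.4}$$

The following expansion is of the same kind as those in [Dui] and [Var].

**Lemma 2.3.** *Let $u\in\mathcal I^q$ and $l\le q$. There are functions $c_{ki}\in C^\infty(U)$ such that*
$$u-\sum_{k=l}^q\sum_{i=1}^\mu c_{ki}\,J_k(\psi e_i)\in\mathcal I^{l-1}.$$

*Proof.* The projection $Z\to U$ is proper and has finite fibers. Consider the algebra of germs on $Z$ along the fiber over $x\in U$. Its quotient by the maximal ideal of $x$ is a quotient of the sum of the Milnor algebras of $F(\cdot,\lambda(x))$, so the $e_i$ span it.

By the Malgrange preparation theorem [Mal], the $e_i$ generate this algebra as a module over the germs at $x$. A partition of unity on $U$ now shows that they generate $C^\infty(Z)$ over $C^\infty(U)$. Apply this to the leading amplitude of $u$, use (2.4), and repeat. ∎

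Taking $l=0$ (or using local boundedness if $q<0$), we obtain
$$|u(x)|\le C\,M_q(\lambda(x))\qquad\text{for }u\in\mathcal I^q, \tag{2.5}$$
whenever $x$ is close to $x_0$ and $\lambda(x)\notin\Sigma$. The same argument applies to $F$ itself, regarded as a generating family over $T$. So for each $g$ and $k$,
$$|I_k^g(\lambda)|\le C\,M_k(\lambda)\qquad\text{for }\lambda\notin\Sigma\text{ close to }0. \tag{2.6}$$

## 3. Proof of Statement 1 of Theorem 1.4

**Lemma 3.1.** *The restriction of any model integral to a component $G$ of $T_0$ extends to a smooth function on $T$.*

*Proof.* By (2.3) it is enough to treat $I_k^g$ with $k=-j-1<0$. Write $gF^j\,d\theta/j!=d\eta$, where $\eta$ is an $(n-1)$-form in $\theta$ with coefficients polynomial in $(\theta,\lambda)$. By Stokes' formula,
$$I_k^g(\lambda)=\int_{\partial B_{\mathbb R}\cap\{F\ge0\}}\eta\ \pm\int_{V_\lambda\cap\mathbb R^n}\eta .$$
The first term is smooth on $T$ by transversality.

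Take $\lambda_*\in G$ with $V_{\lambda_*}$ non-singular. Since $\Pi(\lambda_*)=0$, there is a smooth chain $c$ in $\partial V_{\lambda_*}$ such that $(V_{\lambda_*}\cap\mathbb R^n)-c$ is a boundary in $V_{\lambda_*}$. The pairs $(\partial V_\lambda,\partial V_\lambda\cap\mathbb R^n)$ form a smooth trivial bundle over the whole of $T$. Transporting $c$, we obtain a smooth family of chains $c_\lambda$, $\lambda\in T$.

The set of $\lambda\in G$ with $V_\lambda$ non-singular is connected and dense in $G$. Over this set the cycle $(V_\lambda\cap\mathbb R^n)-c_\lambda$ varies continuously, so it remains a boundary. The form $\eta$ is closed on $V_\lambda$, being holomorphic of top degree. Hence the second integral equals $\int_{c_\lambda}\eta$ on $G$, and this function is smooth on $T$. ∎

For each $r$ choose a component $G_r$ of the corresponding set $T_0$. The sets
$$\Omega=\{x\in U:\lambda_r(x)\in G_r\text{ for all }r\}$$
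form a finite open partition of $U_0$. By (2.2) and Lemmas 2.3 and 3.1, for every $K$ there is a function $g_K\in C^K(U)$ equal to $E$ on $\Omega$. The neighbourhood $U$ does not depend on $K$.

Since $\Omega$ is open, the jets of the functions $g_K$ on $\overline\Omega\cap U$ are compatible with one another. They form a Whitney field of infinite order. Whitney's extension theorem gives a function from $C^\infty(U)$ equal to $E$ on $\Omega$. Statement 1 is proved.

## 4. Proof of Statements 2 and 3 of Theorem 1.4

### 4.1. Bounded periods

We use two theorems of Schnell. Let $\mathcal H$ be a polarized integral variation of Hodge structure on a Zariski open subset $j\colon S^\circ\hookrightarrow S$ of a complex manifold. Saito's theory extends its Hodge bundles to coherent sheaves $\mathrm F^a\mathcal M(\mathcal H)$ on $S$. They form the Hodge filtration of the minimal extension of $\mathcal H$.

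**(A)** [S1, Theorem A]. *If $\mathcal H$ has weight $2m-1$, then the polarization defines a proper embedding of the étalé space of $j_*\mathcal H_{\mathbb Z}$ into the analytic space $\operatorname{Spec}\operatorname{Sym}\mathrm F^m\mathcal M(\mathcal H)$.*

**(B)** [S2]; see also [S1, §2]. *Let $S$ be the space of hypersurfaces of sufficiently large degree $D$ in $\mathbb CP^n$, and $\mathcal H$ the primitive middle cohomology of the non-singular ones. Then $\mathrm F^{n-m}\mathcal M(\mathcal H)$ is locally generated by the residues of rational $n$-forms with poles of order at most $m$ along the hypersurface.*

Theorem (A) is stated in [S1] for weight $-1$; our formulation differs by a Tate twist.

We need the following consequence of it. Suppose that points $s_a\in S^\circ$ tend to $s\in S$, and that integral classes $\beta_a$ at these points have bounded pairings with a finite system of local generators of $\mathrm F^m\mathcal M(\mathcal H)$. Their images then lie in a compact set. By properness, a subsequence of the $\beta_a$ converges in the étalé space. Hence, for large $a$ in this subsequence, $\beta_a$ is invariant under the local monodromy at $s$.

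From now on $m=\lceil n/2\rceil$.

**Proposition 4.1.** *We have $M_{m-1}(\lambda)\to\infty$ as $\lambda\to0$ in $T_1$.*

*Proof.* Suppose that $M_{m-1}$ is bounded on a sequence $\lambda^a\to0$ in $T_1$. Moving its points slightly, we may assume that all $\overline V_{\lambda^a}$ are non-singular.

Since $D-n-1$ is even, the form $(1+\sum\theta_j^2)^{(D-n-1)/2}d\theta/dF$ orients the entire real part of $\overline V_\lambda$. Let $\beta(\lambda)\in H_{n-1}(\overline V_\lambda)$ be its fundamental class. The image of this class in $H_{n-1}(V_\lambda,\partial V_\lambda)$ is $\Pi(\lambda)$.

For $|\alpha|\le D-n-1$, the form $\theta^\alpha d\theta/dF$ is holomorphic on $\overline V_\lambda$. Its period over $\beta(\lambda)$ is the sum of $I_0^{\theta^\alpha}(\lambda)$ and an integral over the part outside $B$. The latter is smooth on all of $T$.

Every monomial of degree at most $mD-n-1$ is a product of one monomial of degree at most $D-n-1$ and $m-1$ monomials of degree at most $D$. Differentiating $m-1$ times in $\lambda$ and using (2.3), we therefore get
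$$\int_{\beta(\lambda)}\operatorname{Res}\frac{\theta^\alpha d\theta}{F^m}=\mathrm{const}\cdot I_{m-1}^{\theta^\alpha}(\lambda)+O(1),\qquad|\alpha|\le mD-n-1.$$
By (2.6), these periods are bounded along our sequence. By (B), the residues in question generate $\mathrm F^{n-m}\mathcal M(\mathcal H)$ close to $\overline V_0$.

Identify homology with cohomology by Poincaré duality. Let $\beta_a$ be $D$ times the primitive component of $\beta(\lambda^a)$; it is an integral class.

If $n$ is even, then $\mathcal H$ has weight $2m-1$ and $n-m=m$. So (A) applies directly to the classes $\beta_a$.

If $n$ is odd, let $H$ be the first cohomology of a fixed elliptic curve, and take a non-zero $v\in H_{\mathbb Z}$. The variation $\mathcal H\otimes H$ has weight $n=2m-1$, and
$$\mathrm F^m\mathcal M(\mathcal H\otimes H)\subset\mathrm F^{m-1}\mathcal M(\mathcal H)\otimes H_{\mathbb C}.$$
Here $m-1=n-m$, so (A) applies to the classes $\beta_a\otimes v$.

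In both cases some $\beta_a$, with $a$ arbitrarily large, is invariant under the local monodromy at $\overline V_0$. The group $H_{n-1}(V_{\lambda^a})$ has a basis of cycles $\Delta_1,\dots,\Delta_\mu$ vanishing along paths in a small complex neighbourhood of $\lambda=0$ [AGV]. The Picard–Lefschetz formula gives
$$\langle\beta_a,\Delta_i\rangle\,\Delta_i=0\quad\text{in }H_{n-1}(\overline V_{\lambda^a};\mathbb Q).$$

Each $\Delta_i$ is non-zero in this group. Indeed, the vanishing cycles of a non-singular projective hypersurface are conjugate up to sign, and they span its primitive homology, which is non-zero for $D\ge3$.

Thus $D\langle\Pi(\lambda^a),\Delta_i\rangle=\langle\beta_a,\Delta_i\rangle=0$ for all $i$. By Poincaré–Lefschetz duality on the Milnor fiber, $\Pi(\lambda^a)=0$. This contradicts $\lambda^a\in T_1$. ∎

### 4.2. Comparison of consecutive orders

Proposition 4.1 concerns all model integrals together, whereas $E$ is one particular series in them. The next proposition excludes cancellation between terms of different orders. Its proof uses the curve selection argument familiar from gradient inequalities of Łojasiewicz type, cf. [Kur].

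**Proposition 4.2.** *As $\lambda\to0$ in $T_1$, the following hold.*

1. *$M_{k-1}(\lambda)/M_k(\lambda)\to0$ for every $k\ge m-1$.*
2. *For every $j\ge1$ and $0<\varepsilon<1$, eventually $M_{m-1+j}(\lambda)\ge|\lambda|^{-j+\varepsilon}$.*

*Proof.* The functions $I_{-1}^{e_i}$ are parameter integrals of bounded semialgebraic functions. By [CLR] they are definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$. The same holds for their derivatives, and so for all $M_k$. The set $T_1$ is semialgebraic.

If either statement fails, it therefore fails along a definable $C^1$ curve $\lambda(\rho)$ in $T_1$ tending to $0$; see [DM] for curve selection and monotonicity. We may parametrize the curve by $\rho=|\lambda|$. Each coordinate of $\lambda'(\rho)$ has a limit as $\rho\to0$, and this limit is finite because $|\lambda(\rho)|=\rho$. Hence (2.3) and (2.6) give, along the curve,
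$$\Big|\frac{d}{d\rho}M_{k-1}\Big|\le C_k\,M_k \tag{4.1}$$
for all $k$ and all sufficiently small $\rho$.

If the first statement fails, we can choose the curve so that $M_k\le CM_{k-1}$ on it. By (4.1) and Gronwall's inequality, $M_{k-1}$ is bounded on the curve. So $M_k$ is bounded as well. Since $M_k\ge M_{m-1}$, this contradicts Proposition 4.1.

If the second statement fails, choose the curve so that $M_{m-1+j}<\rho^{-j+\varepsilon}$. Integrating (4.1) $j-1$ times gives $M_m=O(\rho^{-1+\varepsilon})$. One more integration shows that $M_{m-1}$ is bounded, again contradicting Proposition 4.1. ∎

### 4.3. End of the proof

Let $k\ge\max(\nu,k_0)$. Put
$$S_k(x)=\sum_{r=1}^hM^r_{q_r+k}(\lambda_r(x)),\qquad x\in U\setminus W,$$
and define $S_{k-1}$ in the same way. By (2.2) and (2.5), we have $|\nabla^kE|\le CS_k$ close to $x_0$.

For $|\gamma|=k$, the leading amplitude of $\partial^\gamma E_r$ is $a_{r0}(\partial_x\Phi_r)^\gamma$. The functions $a_{r0}$ define a unit of $Q$, and $k\ge\nu$. So these amplitudes, taken simultaneously for all $r$, span $Q$. By the preparation theorem, they generate the germs on $\mathcal L$ along $\{\ell_1,\dots,\ell_h\}$ as a module over the germs at $x_0$.

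Fix $r$ and $i$. There are thus smooth germs $c_\gamma(x)$ such that the leading amplitude of $\sum_\gamma c_\gamma\partial^\gamma E$ equals $e_i$ on the $r$-th branch of $\mathcal L$ and vanishes on the other branches. By (2.4), close to $x_0$ we have
$$\sum_{|\gamma|=k}c_\gamma\,\partial^\gamma E-J^r_{q_r+k}(\psi e_i)\ \in\ \sum_{r'=1}^h\mathcal I_{r'}^{\,q_{r'}+k-1}.$$
Apply (2.5) to the right-hand side and sum over $r$ and $i$. This gives
$$S_k\le C\big(|\nabla^kE|+S_{k-1}\big). \tag{4.2}$$

The formula for $q$ in (2.1) shows that
$$q_r+k_0=\lceil n_r/2\rceil-1=m_r-1.$$
Hence Propositions 4.1 and 4.2 apply to the $r$-th term of $S_k$ whenever $\lambda_r(x)$ lies in $T_1$. If $\lambda_r(x)$ lies in $T_0$, the $r$-th terms of both $S_k$ and $S_{k-1}$ are bounded close to $x_0$, by Lemma 3.1.

For each $x\in U_1$ the first case occurs for at least one $r$. Consequently
$$S_k(x)\to\infty,\qquad S_{k-1}(x)=o(S_k(x))\qquad\text{as }x\to x_0\text{ in }U_1.$$
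The last term of (4.2) can now be absorbed into the left-hand side. We obtain
$$c\,S_k\le|\nabla^kE|\le C\,S_k\qquad\text{on }U_1\text{ close to }x_0. \tag{4.3}$$

In particular, $|\nabla^kE|\to\infty$. For $k>k_0$, the power estimate follows from Proposition 4.2 with $j=k-k_0$ and the bound $|\lambda_r(x)|\le C|x-x_0|$. The constants are absorbed by starting with a smaller $\varepsilon$. This proves Statement 2.

By Lemma 2.1, the same adapted families serve all operators with principal symbol $p$. So $S_k$ does not depend on the lower-order terms, and (4.3) proves Statement 3. Theorem 1.4 is proved. ∎

## 5. A point of infinite multiplicity

**Proposition 5.1.** *At a point of infinite multiplicity, sharpness can depend on the lower-order terms.*

*Proof.* Let $Y$ be the unit sphere $S^3$, let $y=(0,y')$, and take
$$P=\partial_t^2-\Delta+1+2b\,\partial_t,$$
where $b$ is a smooth real function supported near $t=\pi/2$. All rays from $y$ meet at $x_0=(\pi,-y')$. Put $s=t-\pi$, and let $z$ be normal coordinates centered at $-y'$. Close to $x_0$ the wavefront is the cone $|z|=|s|$. Its generating family is $s-\langle z,\omega\rangle$, $\omega\in S^2$, so the generating function vanishes identically.

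For $b=0$, the operator $P$ is the conformal wave operator. Close to $x_0$ its fundamental solution is a non-zero constant multiple of
$$\frac{|z|}{\sin|z|}\int_{S^2}\delta'(s-\langle z,\omega\rangle)\,d\omega .$$
This distribution is supported on the cone. In particular, it is sharp in the component $C=\{|z|>|s|\}$.

For general $b$, the transport equation multiplies the principal symbol by $A(\omega)=\exp(-\int b\,dt)$, where the integral is taken along the ray arriving in direction $\omega$. Hence, in the sense of distributions,
$$\rho^2E(\rho s,\rho z)\longrightarrow c\int_{S^2}A(\omega)\,\delta'(s-\langle z,\omega\rangle)\,d\omega\qquad(\rho\to0),$$
with $c\ne0$. Let $A_e(v)$ be the mean of $A$ over the circle $\langle e,\omega\rangle=v$. On $C$ the limit equals $2\pi c\,|z|^{-2}A'_{z/|z|}(s/|z|)$.

If $E$ is sharp in $C$, this limit vanishes on $C$. Then every function $A_e$ is constant, and so equals the mean of $A$ over $S^2$. Letting $v\to1$, we find that $A$ is constant. But $A$ is not constant if $b\ge0$ is positive at some point of $W$ and has small support. For such $b$ there is diffusion in $C$. ∎
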